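# The image modulo $p^n$ of $p$-adic Galois representations: an algorithmic approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the image of Galois in $\mathrm{GL}_d(\mathbb Z/p^n)$ from an étale $(\varphi,\Gamma)$-module or a Breuil–Kisin module. For fixed $d$ it runs in polynomial time, although the degree of the field cut out by the representation is in general exponential in $n$. For $p>d^2+1$, the order and the Lie algebra of the image of wild inertia are obtained in time polynomial in $d$ as well. The main tool is an Artin–Schreier–Witt theory for $p$-adic Lie groups.

**Contents**

1. Artin–Schreier–Witt theory for $p$-adic Lie groups
2. The algorithm computing the image of Galois

---

Let $p$ be a prime, $K$ a finite extension of $\mathbb Q_p$, $G_K$ its absolute Galois group and $P_K$ the wild inertia subgroup. Let $G_\infty\subset G_K$ be the subgroup fixing a compatible system of $p$-power roots of a uniformizer. Consider a continuous representation $\rho:G_K\to \mathrm{GL}_d(\mathbb Z/p^n)$ with underlying module $T$, for instance the reduction of a lattice in a semi-stable representation.

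In $p$-adic Hodge theory, $\rho$ is described by semilinear algebra: an étale $(\varphi,\Gamma)$-module or, for the restriction of a semi-stable lattice to $G_\infty$, a Breuil–Kisin module. These objects fit in a computer, but they do not display the matrices by which Galois acts on $T$. Caruso and Lubicz [CL], relying on Le Borgne [LB], use them to compute the semisimplification of $T/pT$. That invariant sees nothing of wild inertia.

Our aim is to compute the group $\rho(G_K)$ itself, which is the Galois group of the field cut out by $T$. Constructing this field is too expensive. Its degree can be of order $p^{nd^2}$, and it grows exponentially with $n$ for every $p$-adic representation with infinite image.

**Theorem 1.** *Let $T$ be given by its étale $(\varphi,\Gamma)$-module, with residue field of degree $f$ over $\mathbb F_p$ and with poles of order at most $h$. There are deterministic algorithms with the following properties.*

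1. *For fixed $d$ and every $p$, generators of $\rho(G_K)\subset\mathrm{GL}_d(\mathbb Z/p^n)$, in some basis of $T$, are computed in time polynomial in $n,p,f,h$.*
2. *If $p>d^2+1$, they are computed in time polynomial in $d,n,p,f,h$ and the order $m$ of the image of Galois on the semisimplification of $T/pT$.*
3. *If $p>d^2+1$, the order of $\rho(P_K)$ is computed in time polynomial in $d,n,p,f,h$. So is the Lie algebra $\log\rho(P_K)\otimes W(\overline{\mathbb F}_p)$, up to conjugation.*

*The same holds for $G_\infty$ when $T$ is given by a Breuil–Kisin module modulo $p^n$.*

The form of the input is specified in §2.1. The proof rests on a normal form for the Frobenius matrix, from which the image can be read without extending the base field. Here is the statement for large $p$. Theorem 1.5 covers all primes.

**Theorem 2** (Logarithmic normal form). *Let $p>d^2+1$ and let $k$ be a finite field. Consider an étale $\varphi$-module of rank $d$ over $W_n(k)((u))$ whose Frobenius matrix is upper unitriangular modulo $p$. It has a basis in which this matrix is*
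$$\exp\Big(\alpha\,\xi_0+\sum_{a>0,\ p\nmid a}\xi_a\,u^{-a}\Big),\qquad \xi_0\in M_d(\mathbb Z/p^n),\quad \xi_a\in M_d(W_n(k)),$$
*where $\alpha\in W_n(k)$ is a fixed element of trace $1$. The image of Galois is conjugate to $\exp\mathfrak u$, where $\mathfrak u$ is the smallest Lie subring of $M_d(\mathbb Z/p^n)$ whose $W_n(k)$-span contains all the $\xi_a$, $a\ge0$.*

For $p$-groups of nilpotency class less than $p$, such normal forms are the basis of Abrashkin's nilpotent Artin–Schreier theory [Ab1, Ab2]; see also Gundlach and Seguin [GS]. The idea is his, and it parallels the reduced forms of Kolchin and Kovacic in differential Galois theory. The groups considered here have class growing with $n$, so we use Lazard's theory [La] in the forms given in [DDMS] and [GK]. We also need three further ingredients: a bound, independent of $n$, on the failure of Lie theory at small primes; a way to recover the action of $\Gamma$; and a linear bound on the growth of poles.

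Among earlier algorithms, those of Berger [Be] and Rozensztajn [Ro] compute the semisimplified reduction of two-dimensional crystalline representations of $G_{\mathbb Q_p}$. Bisatt, Furio and Lombardo [BFL] study the local images attached to potentially supersingular elliptic curves through explicit division polynomials. Methods for Galois groups of $p$-adic polynomials, such as that of Doris [Do], would require here an input of exponential degree.

The result has two limits. For $p\le d^2+1$ we do not obtain a running time polynomial in $d$. And we start from the integral module, not from the filtered $(\varphi,N)$-module. Our algorithm thus takes over where the first two steps of [CL] end, and replaces their third step.

Section 1 contains the theory and the proof of Theorem 2. Section 2 describes the algorithm and proves Theorem 1.

## 1. Artin–Schreier–Witt theory for $p$-adic Lie groups

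Let $k$ be a finite field of characteristic $p$, and let $W=W(k)/p^n$, with Frobenius $\sigma$. Put $R=W((u))$ and $F=R/pR=k((u))$. We write $G_F$ for the absolute Galois group of $F$ and $P_F$ for its wild inertia subgroup.

### 1.1. Reminders on $(\varphi,\Gamma)$-modules

We equip $R$ with two structures:

- a continuous endomorphism $\varphi$, equal to $\sigma$ on $W$ and lifting $x\mapsto x^p$;
- a finitely generated group $\Gamma$ of continuous automorphisms that preserve $W$ and commute with $\varphi$.

Let $R^{\rm nr}$ be the union of the finite étale $R$-algebras lifting the finite subextensions of $F^{\rm sep}$. Then $\varphi$ extends uniquely to $R^{\rm nr}$, with fixed ring $\mathbb Z/p^n$. A matrix over $\mathbb Z/p^n$ is called *constant*. Let $\mathcal G$ be the group of automorphisms of $R^{\rm nr}$ extending an element of $\Gamma$. It contains $G_F$ as a normal subgroup, with quotient $\Gamma$.

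An *étale $(\varphi,\Gamma)$-module* is a free $R$-module $D$ of rank $d$ with commuting semilinear actions of $\varphi$ and $\Gamma$, the matrix of $\varphi$ being invertible. By Fontaine [Fo], $T=(R^{\rm nr}\otimes_R D)^{\varphi=1}$ is free of rank $d$ over $\mathbb Z/p^n$, and $R^{\rm nr}\otimes T=R^{\rm nr}\otimes_R D$. This gives a representation $\rho$ of $\mathcal G$. There are two cases of interest.

- **The cyclotomic case** [Fo]. Here $F$ is the field of norms of $K(\mu_{p^\infty})$, and $\Gamma$ is generated by at most two topological generators of $\mathrm{Gal}(K(\mu_{p^\infty})/K)$. Then $\mathcal G$ is dense in $G_K$, every $\rho$ arises in this way, and $P_K\cap G_F=P_F$.
- **The Breuil–Kisin case** [Ki]. Here $\varphi(u)=u^p$, $\Gamma=1$ and $\mathcal G=G_\infty$. The module $D$ comes from a Breuil–Kisin module by reducing modulo $p^n$ and inverting $u$. (The convention of [CL] is dual to ours.)

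Fix a basis $e$ of $D$, written as a row, and put $\varphi(e)=eA$ and $\gamma(e)=eC_\gamma$. A basis $t$ of $T$ defines a *period matrix* $Y\in\mathrm{GL}_d(R^{\rm nr})$ by $e=tY$. Then
$$\varphi(Y)=YA,\qquad \rho(g)=Y\,C_g\,g(Y)^{-1}\quad(g\in\mathcal G),\tag{1}$$
where $C_g=1$ for $g\in G_F$. Every invertible solution of the first equation is a period matrix, and two of them differ by a constant left factor. Replacing $e$ by $eB$ has the effect
$$A\mapsto B^{-1}A\,\varphi(B),\qquad C_\gamma\mapsto B^{-1}C_\gamma\,\gamma(B),\qquad Y\mapsto YB. \tag{2}$$

### 1.2. Lie lattices and subgroups

Call $p$ *large* if $p>d^2+1$, and *small* otherwise. For small $p$ we assume $n\ge2$; the case $n=1$ is treated at the end of §2.2.

Let $M=M_d(\mathbb Z_p)$. Fix a decomposition into blocks, and let $\mathfrak i\subset M$ consist of the matrices that are strictly block upper triangular modulo $p$. This is the radical of a hereditary order, so
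$$\mathfrak i^d\subset pM,\qquad \mathfrak i^{j+d}\subset p\,\mathfrak i^j\subset\mathfrak i^{j+1}.$$
For $j\geq1$ put
$$\mathfrak n^{(j)}=\mathfrak i^j\quad(p\text{ large}),\qquad \mathfrak n^{(j)}=p^{j+1}M\quad(p\text{ small}),\qquad \mathfrak n=\mathfrak n^{(1)}.$$
Put $t(\ell)=\lfloor(\ell-1)/(p-1)\rfloor$, so that $t(\ell)\ge v_p(\ell!)$. For large $p$ we have $p-1\ge d^2+1\ge 2d$, and therefore
$$2d\,t(\ell)\le \ell-1. \tag{3}$$

Let $S$ be $\mathbb Z/p^n$, $R$ or $R^{\rm nr}$. For a lattice $\mathfrak a\subset M$, let $\bar{\mathfrak a}$ be its image in $M_d(\mathbb Z/p^n)$. Since $S$ is free over $\mathbb Z/p^n$, the module $\mathfrak a_S=\bar{\mathfrak a}\otimes S$ embeds in $M_d(S)$.

The ring $S$ is the reduction of a complete discrete valuation ring with uniformizer $p$. Over that ring, $\exp(x)$ and $\log(1+x)$ converge on the span of $\mathfrak n$, because $\mathfrak n^\ell\subset p^{t(\ell)}\mathfrak n^{(\lceil \ell/2\rceil)}$.

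These series respect congruences modulo $p^n$. Indeed, $x^\ell-y^\ell=\sum_{a+b=\ell-1}x^a(x-y)y^b$, and the outer factors contribute at least $p^{t(\ell)}$. For large $p$, this is because $\max(a,b)\ge d\,t(\ell)$ by (3). We obtain inverse bijections $\exp$ and $\log$ between $\mathfrak n_S$ and $1+\mathfrak n_S$, each computed with at most $2dn$ terms.

**Definition 1.1.** A lattice $\mathfrak u$ with $p^nM\subset\mathfrak u\subset\mathfrak n$ is *admissible* if $[\mathfrak u,\mathfrak u]\subset\mathfrak u$ for large $p$, and if $[\mathfrak u,\mathfrak u]\subset p^2\mathfrak u$ for small $p$. The *hull* of a subset of $\mathfrak n_S$ is the smallest admissible $\mathfrak u$ such that $\mathfrak u_S$ contains it.

Hulls exist because $\mathfrak n$ is admissible and admissibility is stable under intersection. For admissible $\mathfrak u$, put
$$\mathfrak u_1=\mathfrak u,\qquad \mathfrak u_{i+1}=p\,\mathfrak u_i+[\mathfrak u,\mathfrak u_i].$$
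Then $\mathfrak u_i\subset\mathfrak n^{(i)}$, so $\bar{\mathfrak u}_i=0$ for $i\ge dn$.

**Lemma 1.2.** *For $x\in\mathfrak u_S$ and $y\in(\mathfrak u_i)_S$,*
$$\log(e^xe^y)\equiv\log(e^ye^x)\equiv x+y \pmod{(\mathfrak u_{i+1})_S}.$$

*Proof.* The term of degree $\ell\ge2$ of the Hausdorff series is $p^{-t(\ell)}$ times a Lie polynomial over $\mathbb Z_p$ [Bo, II, §8]. Each of its monomials involves $y$. So it suffices to show
$$\mathrm{ad}(\mathfrak u)^{\ell-1}\mathfrak u_i\subset p^{t(\ell)}\mathfrak u_{i+1}.$$

For small $p$, the left side lies in $p^{2(\ell-1)}\mathfrak u_i$, and $2(\ell-1)\ge t(\ell)+1$.

For large $p$, long products of elements of $\mathrm{ad}(\mathfrak u)$ tend to $0$. Hence they vanish on $\mathfrak u_{i+1}/p\mathfrak u_{i+1}$. This space has dimension $d^2$, so products of length $d^2$ already vanish on it. It remains to note that $[\mathfrak u,\mathfrak u_i]\subset \mathfrak u_{i+1}$ and $\ell-2\ge d^2\,t(\ell)$. ∎

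Thus $\mathbf U(S)=\exp\mathfrak u_S$ is a group. The $\mathbf U_i(S)=\exp(\mathfrak u_i)_S$ are normal subgroups, with successive quotients $(\bar{\mathfrak u}_i/\bar{\mathfrak u}_{i+1})\otimes S/pS$. For $S=\mathbb Z/p^n$ we write $U$ and $U_i$.

**Proposition 1.3.** *Let $H$ be a subgroup of $1+\bar{\mathfrak n}$ and let $\mathfrak u$ be the hull of $\log H$. If $p$ is large, then $H=U$. If $p$ is small, then $U_{c+1}\subset H\subset U$, for an explicit integer $c$ depending only on $d$.*

*Proof.* Let $\tilde H\subset 1+\mathfrak n$ be the preimage of $H$, and put $r=d^2$.

González-Sánchez and Klopsch [GK, Theorems A and B] prove the following. In a torsion-free $p$-adic analytic pro-$p$ group of dimension less than $p$, Lazard's correspondence matches closed subgroups with Lie sublattices, and closed normal subgroups with ideals. For large $p$ this applies to $1+\mathfrak n$, which has dimension $r$. So $\log \tilde H$ is a Lie lattice and $H=U$.

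Now let $p$ be small, so that $\mathfrak u_{c+1}=p^c\mathfrak u$. The group $1+p^2M$ is uniform of dimension $r$, so $\tilde H$ has rank at most $r$. By [DDMS, Theorem 3.10], it has a powerful open normal subgroup $H_0$ of index at most $p^{c_0}$, where $c_0=r(1+\lceil\log_2r\rceil)$. Being torsion-free, $H_0$ is uniform, and $\mathfrak l=\log H_0$ is a Lie lattice [DDMS, Chapter 4].

The set $X=\log\tilde H$ lies in $L_0=p^{-c_0}\mathfrak l$. For $x\in X$, the operator $a_x=p^{-2}\mathrm{ad}(x)$ preserves $M$ and sends $L_0$ into $p^{-c_0-2}L_0$. Put
$$L_{j+1}=L_j+\sum_{x\in X} a_xL_j.$$
These lattices lie in a fixed multiple of $M$, so their union $L$ is a lattice.

We now argue as in [CL, §2.3.2]. If $L_j$ and $L_{j+1}$ have the same image in $L/pL$, this image is stable under the $a_x$ and contains that of $L_0$. It is therefore all of $L/pL$. This happens for some $j\le r$, so Nakayama's lemma gives $L=L_r\subset p^{-r(c_0+2)}L_0$.

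Finally, $\mathfrak u$ is the Lie ring generated by $X$ for the bracket $p^{-2}[\ ,\ ]$. It is spanned by the elements $a_{x_1}\cdots a_{x_j}x$, so $\mathfrak u\subset L$. With $c=c_0+r(c_0+2)$ we get $p^c\mathfrak u\subset\mathfrak l$, and hence $\exp(p^c\mathfrak u)\subset\tilde H$. ∎

### 1.3. The normal form

Fix $\alpha\in W$ of trace $1$ over $\mathbb Z/p^n$, and put
$$\Sigma=\alpha\,\mathbb Z/p^n\ \oplus\bigoplus_{a>0,\ p\nmid a}W u^{-a}\ \subset R.$$
We call $A\in1+\mathfrak n_R$ *normal* if the entries of $\log A$ lie in $\Sigma$.

Let $\varphi_0$ be the Frobenius lift with $\varphi_0(u)=u^p$. Define a continuous additive map $\beta:R\to R$ on monomials $x=wu^i$, $w\in W$, as follows.

- If $i>0$, then $\beta(x)=\sum_{j\ge0}\varphi_0^j(x)$.
- If $i<0$, then $\beta(x)=-\sum_{j=1}^{v_p(i)}\varphi_0^{-j}(x)$.
- On $W$, choose $\beta$ additive with $\beta(\alpha)=0$ and $w+(\sigma-1)\beta(w)=\alpha\,\mathrm{Tr}(w)$. This is possible because the kernel of the trace is free and equals $(\sigma-1)W$.

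Then $\beta$ vanishes on $\Sigma$, and $1+(\varphi_0-1)\beta$ is a projector onto $\Sigma$. Moreover, the image of $\Sigma$ in $F$ meets $(\varphi-1)F$ only in $0$. Indeed, a pole of $x^p-x$ has order divisible by $p$, and if there is no pole then the constant term has trace $0$.

We apply $\beta$ to matrices entry by entry, and consider the change of basis
$$A\longmapsto e^{-b}\,A\,e^{\varphi(b)},\qquad b=\beta(\log A).\tag{4}$$

**Lemma 1.4.**

1. *If $\mathfrak u$ is admissible and $A\in\mathbf U(R)$, then $dn$ applications of (4) produce a normal matrix. The total change of basis lies in $\mathbf U(R)$.*
2. *If $B\in1+\mathfrak n_R$ and both $A$ and $A'=B^{-1}A\varphi(B)$ are normal, then $B$ is constant.*

*Proof.* (1) Suppose $\log A=\xi+\epsilon$ with $\xi\in M_d(\Sigma)$ and $\epsilon\in(\mathfrak u_i)_R$. This holds initially with $i=1$ and $\xi=0$. Then $b=\beta(\epsilon)\in(\mathfrak u_i)_R$. By Lemma 1.2, and since $\varphi\equiv\varphi_0 \pmod p$, the new logarithm is congruent modulo $(\mathfrak u_{i+1})_R$ to
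$$\xi+\epsilon+(\varphi_0-1)\beta(\epsilon)\in M_d(\Sigma).$$
So each application increases $i$.

(2) Use the filtration $(\mathfrak n_i)$ of the admissible lattice $\mathfrak n$. Suppose $B=ze^b$, with $z\in1+\bar{\mathfrak n}$ and $b\in(\mathfrak n_i)_R$. The matrix $z^{-1}Az$ is normal, and Lemma 1.2 gives
$$\log A'-\log(z^{-1}Az)\equiv(\varphi-1)b\pmod{(\mathfrak n_{i+1})_R}.$$
The left side lies in $M_d(\Sigma)\cap(\mathfrak n_i)_R=\bar{\mathfrak n}_i\otimes\Sigma$. Hence the class of $b$ in $(\bar{\mathfrak n}_i/\bar{\mathfrak n}_{i+1})\otimes F$ is killed by $\varphi-1$, so it is constant. Absorb it into $z$ and increase $i$. ∎

**Theorem 1.5.** *Let $A$ be normal and let $\mathfrak u$ be the hull of $\log A$. There is a period matrix $Y\in\mathbf U(R^{\rm nr})$. In the corresponding basis, $\mathfrak u$ is the hull of $\log\rho(G_F)$. In particular,*
$$\rho(G_F)=U\quad(p\text{ large}),\qquad U_{c+1}\subset\rho(G_F)\subset U\quad(p\text{ small}).$$

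*Proof.* The map $\varphi-1$ is surjective on $F^{\rm sep}$. By induction along the $\mathbf U_i$, any $A\in\mathbf U(R)$ can therefore be brought to $1$ by a change of basis in $\mathbf U(R^{\rm nr})$. Its inverse is the required $Y$. By (1), $\rho(G_F)\subset U$. So the hull $\mathfrak u'$ of $\log\rho(G_F)$ is contained in $\mathfrak u$.

The group $\mathbf U'(R^{\rm nr})$ is a successive extension of copies of $F^{\rm sep}$. By the additive Hilbert theorem 90, its first Galois cohomology set is trivial. So there is $Y'\in\mathbf U'(R^{\rm nr})$ with $\rho(g)=Y'g(Y')^{-1}$ for all $g\in G_F$.

The matrix $A'=Y'^{-1}\varphi(Y')$ is $G_F$-invariant, so it lies in $\mathbf U'(R)$. By Lemma 1.4(1), after multiplying $Y'$ on the right by an element of $\mathbf U'(R)$, we may assume that $A'$ is normal.

Now $z=Y^{-1}Y'$ is $G_F$-invariant, lies in $1+\mathfrak n_R$, and satisfies $A'=z^{-1}A\varphi(z)$. By Lemma 1.4(2) it is constant. Thus $\log A\in(z\mathfrak u'z^{-1})_R$. The lattice $z\mathfrak u'z^{-1}$ is admissible, so
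$$\mathfrak u'\subset\mathfrak u\subset z\mathfrak u'z^{-1}.$$
The outer lattices have the same index in $M$, hence $\mathfrak u'=\mathfrak u$. Proposition 1.3 gives the last assertion. ∎

Lemma 1.4 and Theorem 1.5 prove Theorem 2.

### 1.4. The action of $\Gamma$

Define $\pi:R\to\mathbb Z/p^n$ by $\pi(\sum w_iu^i)=\mathrm{Tr}(\alpha w_0)$. It is additive and is the identity on $\mathbb Z/p^n$.

**Lemma 1.6.** *For $Z\in1+\mathfrak n_R$ there is a unique $\kappa(Z)\in1+\bar{\mathfrak n}$ such that $\pi\log(\kappa(Z)^{-1}Z)=0$. If $\mathfrak u$ is admissible and $Z\in\mathbf U(R)$, then $\kappa(Z)\in U$.*

*Proof.* Let $Z\in\mathbf U(R)$ and suppose $x=\pi\log Z\in\bar{\mathfrak u}_i$. By Lemma 1.2, $\pi\log(e^{-x}Z)\in\bar{\mathfrak u}_{i+1}$. So $dn$ applications of
$$Z\longmapsto \exp(-\pi\log Z)\,Z\tag{5}$$
produce a solution in $U$. Taking $\mathfrak u=\mathfrak n$ gives existence in general.

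For uniqueness, suppose $\pi\log Z=\pi\log(e^{-x}Z)=0$ with $x\in\bar{\mathfrak n}_i$. Lemma 1.2 gives $x\in\bar{\mathfrak n}_{i+1}$, and so $x=0$ by induction. ∎

**Proposition 1.7.** *Let $\mathfrak u$ be admissible. Suppose that $Y\in\mathbf U(R^{\rm nr})$ and $\rho(G_F)=U$. For $g\in\mathcal G$ and $C=C_g$, we have $C\in\rho(g)\,\mathbf U(R)$, and*
$$\pi(C)\cdot\kappa\big(\pi(C)^{-1}C\big)\ \in\ \rho(g)\,U.\tag{6}$$

*Proof.* Since $G_F$ is normal in $\mathcal G$, the matrix $\rho(g)$ normalizes $U$, hence $\bar{\mathfrak u}$, hence $\mathbf U(R^{\rm nr})$. By (1),
$$Z:=\rho(g)^{-1}C=\big(\rho(g)^{-1}Y^{-1}\rho(g)\big)\,g(Y)$$
lies in $\mathbf U(R^{\rm nr})$. Its entries are in $R$, so $Z\in\mathbf U(R)$.

We have $\pi(C)=\rho(g)\pi(Z)$ with $\pi(Z)\in1+\bar{\mathfrak n}$. By the uniqueness in Lemma 1.6, $\kappa(\pi(Z)^{-1}Z)=\pi(Z)^{-1}\kappa(Z)$. The left side of (6) is therefore $\rho(g)\kappa(Z)$, and $\kappa(Z)\in U$. ∎

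## 2. The algorithm computing the image of Galois

The algorithm has three steps.

*Step 1.* Pass to a finite extension of $F$ over which $A\in1+\mathfrak n_R$.

*Step 2.* Compute the normal form and its hull. For small $p$, make one further extension, of degree bounded in terms of $d$.

*Step 3.* Apply (6) to generators of $\Gamma$.

They are described in §§2.2–2.4. In §2.5 we show how to avoid the extension of Step 1 when only wild inertia is wanted. The running times are collected in §2.6.

### 2.1. Representing the objects

**The input.** We are given $k$, the series $\varphi(u)$ and the matrix $A$. For each generator $\gamma$ of $\Gamma$ we are given $\gamma|_k$, $\gamma(u)$ and $C_\gamma$. The integer $h\ge1$ bounds the poles of all these series and of the entries of $A^{-1}$. Each series is read modulo $u^N$, for a polynomially bounded $N$. For Theorem 1(3) in the cyclotomic case, we take for $\gamma$ a topological generator of the image of $P_K$.

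For small $p$, the word "polynomial" always refers to fixed $d$.

**Series.** We say that a series is *computed* if its pole is polynomially bounded and we can obtain it modulo $u^N$ in time polynomial in $N$ and the parameters. This property is preserved by any bounded number of the following operations:

- sums and products;
- $\exp$ and $\log$;
- inversion of an element whose inverse modulo $p$ has a polynomially bounded pole;
- application of $\theta=\varphi$ or $\theta=\gamma$.

For the last one, write $\theta(u)=x_0+py$, where $x_0$ is a positive power of $u$ times a unit of $W[[u]]$. Then use Taylor's formula at $x_0$ with divided derivatives, which has $n$ terms. Loops of unbounded length will be examined separately. Extensions of finite fields, and roots in them, are found in deterministic time polynomial in $p$ and the degrees [Sh].

**Extensions of the base.** We use two kinds of *elementary* extensions $F'=k'((v))$.

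The first kind is tame, with $v^e=u$ and with $e$ and $[k':k]$ polynomially bounded.

The second kind, used only for small $p$, adjoins a root of $y^p-y=a$, where $a\in F$ is computed. Using $\beta$, we move $a$ into the image of $\Sigma$. If $a$ then has no pole, the extension is trivial or unramified. Otherwise its pole has order $b$ prime to $p$. In that case $v=u^iy^j$ with $pi-bj=1$ is a uniformizer, the different has valuation $(p-1)(b+1)$, and linear algebra in $F[y]$ gives the expansions of $u$ and $y$ in $v$.

**Lemma 2.1.** *Let $F'=k'((v))$ be a tower of boundedly many elementary extensions of $F$. One can compute the étale $R$-algebra $R'=W_n(k')((v))$ and the series $\varphi(v)$. If $F'$ is stable under $\mathcal G$, one can also compute the action on $R'$ of the elements of $\mathrm{Gal}(F'/F)$, and of an extension of each generator of $\Gamma$.*

*Proof.* Lift the expansion of $u$ in $v$ to a series $P(v)$, equal to a power of $v$ times a unit of $W_n(k')[[v]]$. The map $u\mapsto P(v)$ makes $R'$ étale over $R$.

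Let $\theta$ be one of the maps to be computed. Modulo $p$, either it is the Frobenius, or it is found by going up the tower and solving a Kummer or Artin–Schreier equation in $F'$ at each level. The solutions exist in $F'$ because $F'$ is stable under $\mathcal G$.

The element $\theta(v)$ is the root of $P^\theta(X)=\theta(u)$ with the prescribed reduction modulo $p$. Here $P^\theta$ is obtained by applying $\theta$ to the coefficients of $P$. Lift this reduction to $x_0\in vW_n(k')[[v]]$, and put $a_1=(P^\theta)'(x_0)$. The valuation of $a_1$ modulo $p$ is at most $p$ times that of the different. We have
$$P^\theta(x_0+a_1Z)=P^\theta(x_0)+a_1^2\,Q(Z),\qquad Q\in Z+Z^2\,W_n(k')[[v,Z]].$$
Hence
$$\theta(v)=x_0+a_1\,Q^{-1}\big(a_1^{-2}(\theta(u)-P^\theta(x_0))\big),$$
where $Q^{-1}$ is the compositional inverse. Its argument is divisible by $p$, so $n$ terms of $Q^{-1}$ suffice. They are obtained without division. ∎

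When $F'$ is stable under $\mathcal G$, we replace $R$ by $R'$ and $\Gamma$ by the group generated by the automorphisms in the lemma. This changes neither $\mathcal G$ nor $\rho$.

### 2.2. Step 1: Making the Frobenius matrix congruent to 1

#### 2.2.1. Triangularization modulo $p$

The next lemma is close to Le Borgne's semisimplification algorithm [LB]. We prove it because we need the change of basis, with a bound on its poles. Fix compatible roots $u^\lambda$ for $\lambda\in\mathbb Z_{(p)}$.

**Lemma 2.2.** *In time polynomial in $d,p,f,h$ and the precision, one can compute $B\in\mathrm{GL}_d(F)$ and $\Delta=\mathrm{diag}(u^{\lambda_1},\dots,u^{\lambda_d})$ such that:*

- *the poles of $B^{\pm1}$ have order at most $h+1$;*
- *each $\lambda_i\in[0,1)$ has denominator dividing $p^\delta-1$ for some $\delta\le d$;*
- *modulo $p$, the matrix $(B\Delta)^{-1}A\,\varphi(B\Delta)$ is block upper triangular, and its diagonal blocks have entries in $k$.*

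*Proof.* We may take $n=1$.

*The tame part.* The space $T^{P_F}$ is nonzero, since $P_F$ is a pro-$p$ group. Galois descent from $\bar k$ to $k$ and the action of tame inertia give
$$T^{P_F}\otimes\bar k=\bigoplus_{\lambda}E_\lambda\otimes_k\bar k,\qquad E_\lambda\subset u^\lambda D,\quad\lambda\in\mathbb Z_{(p)}/\mathbb Z.$$
The map $\varphi$ sends $E_\lambda$ bijectively onto $E_{p\lambda}$. So if $E_\lambda\ne0$, the orbit of $\lambda$ under multiplication by $p$ has length $\delta\le d$.

*Finding $\lambda$.* Let $\nu_0$ be the valuation on $D\otimes F^{\rm sep}$ for which the given basis is orthonormal. Put $\nu_j=p^{-j}\nu_0\circ\varphi^j$. Since $|\nu_0\circ\varphi-p\nu_0|\le h$, the $\nu_j$ converge to a valuation $\nu$, with
$$|\nu_j-\nu_0|\le h,\qquad |\nu-\nu_j|\le hp^{-j}.$$
Any basis of $T\otimes\bar k$ is orthonormal for $\nu$. Indeed, the valuation it defines is at bounded distance from $\nu_0$ and is multiplied by $p$ under $\varphi$.

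On $D$, the valuation $\nu_j$ takes at most $d$ values modulo $1$. It is described by its values $t\in[0,1)$ and the lattices $\{\nu_j\ge t\}$. These lie between $\{\nu_0\ge h+1\}$ and $\{\nu_0\ge-h\}$. The relation
$$\{\nu_{j+1}\ge t\}=\varphi^{-1}\{\nu_j\ge pt\}$$
lets us compute $\nu_{j+1}$ from $\nu_j$ by solving at most $pd$ linear systems over $\mathbb F_p$ of polynomial size.

If $E_\lambda\neq0$, then $\nu$ takes the value $-\lambda$ on $D$. Choose $j$ with $p^j>2hp^d$. Round each value of $-\nu_j$ modulo $1$ to the nearest fraction with denominator $p^\delta-1$, for each $\delta\le d$. This gives at most $d^2$ candidates, which include every such $\lambda$.

*Finding $E_\lambda$.* For a candidate $\lambda$, let $D'=\bigoplus u^{\mu}D$, where $\mu$ runs over the orbit of $\lambda$. By Lang's theorem, $E'=\bigoplus E_\mu$ is the largest finite-dimensional $k$-subspace of $D'$ on which $\varphi$ is bijective.

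Put $D'_t=\{x\in D':\nu_0(x)\ge t\}$. Then $E'\subset D'_{-h}$, and $\varphi(D'_t)\subset D'_{t+1}$ for $t\ge h+1$. By a descending iteration in $D'_{-h}/D'_{h+1}$, compute the largest $\varphi$-stable $k$-subspace $D''$ of $D'_{-h}$. For $N\geq h+1$, the space $E'$ maps isomorphically onto the part of $D''/D'_N$ on which $\varphi$ is bijective. So linear algebra gives $E'$ to any precision. For some candidate it is nonzero.

*Induction.* Bases of the spaces $u^{-\mu}E_\mu$ together form a basis of a nonzero $\varphi$-submodule $D_1\subset D$. Choose a basis of the lattice $k[[u]]^d$ adapted to its intersection with $D_1$. Then $A$ becomes block triangular, and the poles of $A^{\pm1}$ still have order at most $h$. Repeat the construction on $D/D_1$.

At the end, change the basis in each block to the one coming from the $E_\mu$. Since $|\nu-\nu_0|\le h$, this block diagonal matrix and its inverse have poles of order at most $h+1$. There are at most $d$ rounds, and each one loses a polynomial additive amount of $u$-adic precision. ∎

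#### 2.2.2. The tame extension

Let $e$ be the common denominator of the $\lambda_i$. Let $k'$ be the smallest extension of $k$ with three properties:

- it contains $\mu_e$;
- it contains the $e$-th roots of all elements of $k$;
- the diagonal blocks become trivial $\sigma$-modules over it.

These are polynomially bounded in terms of $m$. Indeed, the semisimplification of $T/pT$ cuts out a tame Galois extension of $F$, with ramification index $e$ and residue field $k_1$, where $e\,[k_1:k]\le m$. Let $k_2$ be the extension of $k_1$ of degree $e$. It has the first two properties, and $k_2((u^{1/e}))$ contains that tame extension. So the blocks are unipotent over $k_2$, and they become trivial after a further extension of degree at most $pd$. Thus $e\le m$ and $[k':k]\le pdm$.

The field $k'((u^{1/e}))$ is stable under $\mathcal G$. Pass to it by Lemma 2.1. Then change basis by a lift of $B\Delta y$, where $y$ is a block diagonal matrix over $k'$ trivializing the blocks. Now $A\in1+\mathfrak i_R$. For large $p$, this ends Step 1.

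#### 2.2.3. Descent along a filtration, for small $p$

We shall use the following procedure twice. Let $(\mathbf J_i)$ be either the filtration $(\mathbf U_i)$ attached to an admissible lattice, or the filtration $\mathbf J_i(S)=1+(\mathfrak i^i+p^2M)_S$. In both cases the terms are normal in $\mathbf J_1$, and the successive quotients are of the form $(S/pS)^r$ with $r\le d^2$.

Suppose $A\in\mathbf J_i(R)$, with class $a\in F^r$. Adjoin the coordinates of a solution $y$ of $\varphi(y)-y=a$, and change basis by a lift of $-y$ to $\mathbf J_i$. The new matrix $A$ lies in $\mathbf J_{i+1}$.

As in Theorem 1.5, the old matrix has a period matrix in $\mathbf J_i(R^{\rm nr})$. Its class differs from $y$ by a constant. So the class of $\rho(g)$ is $y-g(y)$ for $g\in G_F$. Consequently the new field is exactly the fixed field of
$$\{g\in G_F:\rho(g)\in\mathbf J_{i+1}(\mathbb Z/p^n)\}.\tag{7}$$

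To finish Step 1 for small $p$, run this procedure at most $2d$ times on the second filtration. We obtain $A\equiv1\pmod{p^2}$. By (7), the new field is the one cut out by $T/p^2T$, so it is stable under $\mathcal G$, and Lemma 2.1 applies.

If $n=1$, the same procedure gives $A=1$ and $Y=1$. By (1), the matrices $C_\gamma$ are then constant and generate the image.

### 2.3. Step 2: Computing the normal form

The iteration (4) has $dn$ rounds, and each round applies $\exp$, $\log$ and $\varphi$. A naive estimate would let the poles grow exponentially. The next lemma shows that they grow only linearly.

Choose a polynomially bounded $H$ that bounds the poles of $A$ and of $\varepsilon=\varphi(u)/u^p$. Note that $\varepsilon\equiv1\pmod p$. Put
$$\tilde\Lambda=\sum_{j\ge1}u^{-(2j-1)H}\;\mathfrak n^{(j)}\otimes W(k)[[u]],$$
and let $\Lambda$ be its image in $M_d(R)$. Then $A\in1+\Lambda$, and the poles in $\Lambda$ have order at most $2dnH$.

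**Lemma 2.3.** *The set $1+\Lambda$ is a group, equal to $\exp\Lambda$. The operations (4) and (5) preserve it, and they are well defined modulo $u^N\Lambda$ for every $N>2dnH$.*

*Proof.* Consider a product of $\ell$ factors taken from the summands of indices $j_1,\dots,j_\ell$, and put $J=\sum j_s$. Its pole has order at most $(2J-\ell)H$. Write $t=t(\ell)$.

For large $p$, its coefficients lie in $\mathfrak i^J\subset p^t\,\mathfrak i^{J-dt}$. By (3), $J-dt\ge1$ and $2J-\ell\le2(J-dt)-1$. For small $p$, they lie in $p^{J+\ell}M\subset p^t\,\mathfrak n^{(J)}$. In both cases
$$\tilde\Lambda^\ell\subset p^{t(\ell)}\tilde\Lambda.$$
So $1+\Lambda$ is a group equal to $\exp\Lambda$, and products, $\exp$ and $\log$ are well defined modulo $u^N\Lambda$.

The maps $\beta$ and $\varphi_0\beta$ never lower the exponent of a monomial, and they preserve each $\bar{\mathfrak n}^{(j)}\otimes W$. So they preserve $\Lambda$ and $u^N\Lambda$. Replacing $\varphi_0$ by $\varphi$ multiplies each monomial by a power of $\varepsilon$. We have $\varepsilon^{\pm1}\in W[[u]][pu^{-H}]$, and $\Lambda$ is a closed module over this ring. Hence $\varphi\beta$ preserves $\Lambda$ and $u^N\Lambda$ too.

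Finally, $\pi$ maps $\Lambda$ into $\bar{\mathfrak n}\subset\Lambda$. It kills $u^N\Lambda$, which involves only positive powers of $u$. ∎

We can therefore run the whole iteration modulo $u^N\Lambda$, with no accumulation of precision loss. This computes the change of basis. It also gives the normal logarithm exactly, because that logarithm has no term of positive degree.

To find the hull $\mathfrak u$, expand the coefficients of the logarithm in a basis of $W$ over $\mathbb Z/p^n$. Take the lattice spanned by the resulting matrices and by $p^nM$. Close it under $[\ ,\ ]$ for large $p$, and under $p^{-2}[\ ,\ ]$ for small $p$. The lattice grows at most $nd^2$ times.

For large $p$, Theorem 1.5 gives $\rho(G_F)=U$.

For small $p$, run $c$ rounds of §2.2.3 on the filtration $(\mathbf U_i)$. By (7) and Theorem 1.5, the resulting field $F'$ satisfies
$$\rho(G_{F'})=\rho(G_F)\cap U_{c+1}=U_{c+1}.$$
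The group $\rho(\mathcal G)$ normalizes $\rho(G_F)$, hence its hull $\mathfrak u$, hence $U_{c+1}$. So $F'$ is stable under $\mathcal G$. Pass to $F'$, and replace $\mathfrak u$ by the admissible lattice $p^c\mathfrak u+p^nM$. We may choose a period matrix in the new group $\mathbf U(R^{\rm nr})$. This only conjugates $\rho$ by an element of the old $U$, which normalizes the new one.

For every $p$, the hypotheses of Proposition 1.7 now hold.

### 2.4. Step 3: Generators of the image

Transform the matrices $C_\gamma$ by (2), and output:

1. the exponentials of generators of the $\bar{\mathfrak u}_i$, for $1\le i\le dn$;
2. for each generator $\gamma$ of the current group $\Gamma$, the matrix (6) with $C=C_\gamma$.

The map $\kappa$ is computed by the iteration (5). Lemma 2.3 applies to it, once $H$ is enlarged to bound the poles of $C_\gamma$.

By Lemma 1.2, the first family generates $U=\rho(G_F)$. By Proposition 1.7, the second family generates $\rho(\mathcal G)/U$. Together they generate $\rho(\mathcal G)$.

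*Remark 2.4.* Let $T$ be the reduction of a $\mathbb Z_p$-lattice. If the image modulo $p^n$ contains $1+p^{n-1}M$ for some $n\ge3$, then the $p$-adic image is its full preimage. So for fixed $d$, an open $p$-adic image is determined in time polynomial in the logarithm of its level.

### 2.5. Wild inertia without the tame extension

The integer $m$ may be exponential in $d$. Assume that $p$ is large. We show that the extension of §2.2.2 need not be constructed to determine the image of wild inertia.

Apply Lemma 2.2, and change basis by a lift of $B$ followed by $\Delta$. We use the block decomposition given by the lemma, and the formula $\varphi(u^\lambda)=u^{p\lambda}\varepsilon^\lambda$. Then
$$A=e^{\xi}A_0.$$
Here $A_0\in\mathrm{GL}_d(W)$ lifts the diagonal blocks, with zero entries lifted to zero. The matrix $\xi$ lies in $\mathcal M=\Delta^{-1}M_d(R)\Delta$, and its coefficients lie in $\bar{\mathfrak n}\otimes W$.

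The $(i,j)$ entry of an element of $\mathcal M$ is $u^{\lambda_j-\lambda_i}$ times a series in $u$. Such matrices therefore have polynomial size, however large $e$ is. The $(i,j)$ entry of $A_0$ vanishes unless $\lambda_i\equiv p\lambda_j \pmod{\mathbb Z}$. Since multiplication by $p$ is bijective on $\mathbb Z_{(p)}/\mathbb Z$, the operator
$$\Phi_0(x)=A_0\,\varphi_0(x)\,A_0^{-1}$$
maps the elements of $\mathcal M$ of exponent $r\in\mathbb Z_{(p)}$ bijectively onto those of exponent $pr$.

Define $\beta$ on $\mathcal M$ as in §1.3, with $\Phi_0$ in place of $\varphi_0$, and with $\beta=0$ in exponent $0$. Let $\xi^0$ be the term of $\xi$ of exponent $0$. Iterate
$$b=\beta(\xi),\qquad A\leftarrow e^{-b}A\,e^{\varphi(b)},\qquad A_0\leftarrow e^{\xi^0}A_0,\qquad \xi\leftarrow\log(AA_0^{-1}).$$
Throughout, $A_0$ is block upper triangular modulo $p$, so it normalizes each $\bar{\mathfrak n}^{(j)}\otimes W$. The proof of Lemma 1.4(1) applies, with the term of exponent $0$ now absorbed into $A_0$. After $dn$ rounds,
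$$\xi=\sum_{r>0,\ v_p(r)=0}\xi_r\,u^{-r}.$$
The proof of Lemma 2.3 also applies, with $W(k)[[u^{1/e}]]$ in place of $W(k)[[u]]$. The exponents have denominators at most $p^{2d}$, so the truncated sums defining $\beta$ have polynomial length. The iteration thus takes polynomial time.

**Proposition 2.5.** *Let $\mathfrak w\subset M_d(W)$ be the smallest Lie $W$-subalgebra that contains the $\xi_r$ and is stable under $x\mapsto A_0\sigma(x)A_0^{-1}$. After extension of scalars to $W_n(\bar k)$, it is conjugate to $\log\rho(P_F)$.*

*In the cyclotomic case, let $\gamma$ topologically generate the image of $P_K$, and extend it by $\gamma(u^\lambda)=u^\lambda(\gamma(u)/u)^\lambda$. Let $\eta$ be the term of exponent $0$ of $\log C_\gamma$ in the final basis. Then the same statement holds for $\mathfrak w+W\eta$ and $\log\rho(P_K)$.*

*Proof.* By Lang's theorem there are a finite extension $k''$ of $k$ and a matrix $y\in\mathrm{GL}_d(W_n(k''))$, block upper triangular modulo $p$, with $A_0=y\,\sigma(y)^{-1}$. The algorithm does not compute $y$.

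After the change of basis $y$, the Frobenius matrix is $\exp(y^{-1}\xi y)$. It is normal over $F''=k''((u^{1/e}))$. It stays normal, with the same hull $\mathfrak u$, when $k''$ is enlarged or $e$ is multiplied by an integer prime to $p$. Theorem 1.5 gives $\rho(G_{F''})=U$ for all these fields. Hence $\rho(P_F)=U$.

By Galois descent, $\bar{\mathfrak u}\otimes W_n(k'')$ is the smallest $\sigma$-stable Lie algebra containing the $y^{-1}\xi_ry$. Conjugating by $y$ gives $\mathfrak w\otimes W_n(k'')$. This proves the first assertion.

Now lift $\gamma$ to $g\in P_K$. Then $g$ fixes $\bar k$, and it acts on the $u^\lambda$ by the stated formula because $P_K$ is a pro-$p$ group. The $p$-group $\rho(P_K)$ is generated by $\rho(g)$ and its normal subgroup $U$. It is unitriangular modulo $p$ in some basis, so §1.2 applies to it. By [GK], $\bar{\mathfrak u}$ is an ideal of $\log\rho(P_K)$.

Put $x=\log\rho(g)$. The estimate in the proof of Lemma 1.2 gives $\log(e^x\,\mathbf U(S))\subset x+\mathfrak u_S$, and likewise for the multiples of $x$. In particular,
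$$\log\rho(P_K)=\bar{\mathfrak u}+\mathbb Zx.$$
By Proposition 1.7 over $F''$, we have $y^{-1}C_\gamma y\in e^x\,\mathbf U(R'')$, where $R''$ lifts $F''$. So $\log C_\gamma$ is defined. Taking terms of exponent $0$ gives $y^{-1}\eta y\in x+\bar{\mathfrak u}\otimes W_n(k'')$, which proves the second assertion. ∎

The algebra $\mathfrak w$ is computed in at most $nd^2$ enlargements. The image of wild inertia has order $p^\ell$, where $\ell$ is the length over $W$ of $\mathfrak w$, or of $\mathfrak w+W\eta$ in the cyclotomic case.

### 2.6. Complexity

Suppose that $p$ is large. The algorithm of §§2.2–2.4 uses Lemma 2.2 once and makes one tame extension, of degree at most $pdm^2$. It runs the iteration (4) once, and the iteration (5) once for each of the $O(pdm^2)$ generators of $\Gamma$. By Lemmas 2.1 and 2.3, the running time and the input precision are polynomial in $d,n,p,f,h,m$. This proves Theorem 1(2). Since $m\le p^{d^2}$, it also proves Theorem 1(1) for large $p$.

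Suppose that $p$ is small. The algorithm makes in addition at most $(2d+c)d^2$ Artin–Schreier extensions. By Proposition 1.3, this number depends only on $d$, and not on $n$. For fixed $d$, the algorithm is therefore a bounded succession of polynomial-time operations. This completes the proof of Theorem 1(1).

Finally, the algorithm of §2.5 constructs no field extension and runs in time polynomial in $d,n,p,f,h$. Proposition 2.5 then gives Theorem 1(3). ∎

## References

[Ab1] V. Abrashkin, *A ramification filtration of the Galois group of a local field. II*, Proc. Steklov Inst. Math. **208** (1995).

[Ab2] V. Abrashkin, *Automorphisms of local fields of period $p^M$ and nilpotent class $<p$*, arXiv:1505.05352.

[Be] L. Berger, *Local constancy for the reduction mod $p$ of 2-dimensional crystalline representations*, Bull. London Math. Soc. **44** (2012).

[BFL] M. Bisatt, L. Furio, D. Lombardo, *Explicit $p$-adic Hodge theory for elliptic curves and non-split Cartan images*, arXiv:2603.04021.

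[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, chapitres 2 et 3, Hermann (1972).

[CL] X. Caruso, D. Lubicz, *Semi-simplifiée modulo $p$ des représentations semi-stables : une approche algorithmique*, arXiv:1309.4194.

[DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, *Analytic pro-$p$ groups*, 2nd edition, Cambridge University Press (1999).

[Do] C. Doris, *Computing the Galois group of a polynomial over a $p$-adic field*, arXiv:2003.05834.

[Fo] J.-M. Fontaine, *Représentations $p$-adiques des corps locaux I*, The Grothendieck Festschrift II, Birkhäuser (1990).

[GK] J. González-Sánchez, B. Klopsch, *Analytic pro-$p$ groups of small dimensions*, J. Group Theory **12** (2009).

[GS] F. Gundlach, B. Seguin, *Counting two-step nilpotent wildly ramified extensions of function fields*, arXiv:2502.18207.

[Ki] M. Kisin, *Crystalline representations and $F$-crystals*, in Algebraic Geometry and Number Theory, Birkhäuser (2006).

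[La] M. Lazard, *Groupes analytiques $p$-adiques*, Publ. Math. IHÉS **26** (1965).

[LB] J. Le Borgne, *Représentations galoisiennes et $\varphi$-modules : aspects algorithmiques*, doctoral thesis (2012).

[Ro] S. Rozensztajn, *An algorithm for computing the reduction of 2-dimensional crystalline representations of $\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$*, arXiv:1603.00763.

[Sh] V. Shoup, *New algorithms for finding irreducible polynomials over finite fields*, Math. Comp. **54** (1990).
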